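\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb,fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\vol}{\operatorname{vol}}

\begin{document}

\title{On Generic Uniqueness of Yamabe Metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A short proof is given that an open and dense set of positive conformal
classes on a closed manifold contain exactly one unit volume Yamabe metric,
and that this metric is non-degenerate. The argument passes through metrics
of finite regularity, for which a failure of either property would make the
metric smoother than it is.
\end{abstract}

\maketitle

\section{Introduction.}

Fix a closed, connected manifold $M$ of dimension $n\geq 3$. For a metric $g$
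on $M$ with scalar curvature $s_g$, set
$$\mathcal{S}(g)=\vol(g)^{-(n-2)/n}\int_M s_g\,dV_g .$$
A Yamabe metric is one that minimizes $\mathcal S$ in its conformal class.
Such metrics have constant scalar curvature, and every smooth conformal class
$[g]$ contains one, cf.\ \cite{Au}, \cite{S1}, \cite{LP}. The minimum value is
denoted by $Y(g)$, and $[g]$ is called positive if $Y(g)>0$.

When $Y(g)\leq 0$, the maximum principle shows that the unit volume Yamabe
metric is unique. A positive class may contain a continuum of them, as happens
on $S^n$ and on $S^1\times S^{n-1}$, cf.\ \cite{S2}. For any Yamabe metric
$\gamma$, the first non-zero eigenvalue of $-\Delta_\gamma$ satisfies
$\lambda_1\geq s_\gamma/(n-1)$. We call $\gamma$ \emph{non-degenerate} if this
inequality is strict. The aim of this note is to give a short proof of the
following result.

\begin{theorem}\label{main}
Let $\mathcal U$ be the set of smooth positive conformal classes on $M$ which
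contain exactly one unit volume Yamabe metric, this metric being
non-degenerate. In the space of smooth positive conformal classes,
$\mathcal U$ is open in the $C^2$ topology and dense in the $C^\infty$
topology.
\end{theorem}

Generic uniqueness is Theorem 1.1 of Anderson \cite{An}. It is quoted for
instance in \cite{Ma} and \cite{ENS}, the latter of which also makes use of
generic non-degeneracy; we know of no other proof. The argument of \cite{An}
computes the one-sided derivatives of $Y$ and invokes the generic finiteness
of the set of Yamabe metrics. From these it deduces that, if the result fails,
some class contains distinct unit volume Yamabe metrics $\gamma$ and
$\widetilde\gamma=u^2\gamma$ whose trace-free Ricci curvatures satisfy
\begin{equation}\label{same}
u^{n-2}\,\widetilde z=z .
\end{equation}
Lemma 2.5 of \cite{An} (in the arXiv version) then asserts that \eqref{same}
has no such solutions away from the round sphere. There are however solutions
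on $S^1\times S^{n-1}$ for every $n\geq3$, cf.\ Remark \ref{example}. So
\eqref{same} can only be ruled out for suitably chosen conformal classes.

We keep Anderson's idea of reducing the problem to \eqref{same}, but both reach
and exclude this equation differently. First the metric is made slightly
rough, by adding a term which is $C^{k,\alpha}$ but not $C^{k+1}$. Next, $Y$
plus a quadratic penalty is minimized over smoother perturbations. At the
minimum, a second Yamabe metric gives a solution of \eqref{same}, and a
degenerate one gives a solution of its linearization. Either equation gains a
derivative for the Ricci curvature, which the roughness forbids. Since
uniqueness with non-degeneracy is an open condition, the metric may then be
smoothed. No differentiability of $Y$, generic finiteness or transversality
theorem is needed, and all dimensions are treated at once.

Several ingredients have precedents. That minimizers are unique and
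non-degenerate where a value function is touched from below is an idea from
sub-Riemannian geometry, cf.\ Rifford--Tr\'elat \cite{RT} and Agrachev
\cite{Ag}. The linearization of \eqref{same} is the static equation, and
Lemma \ref{rigid} adapts the familiar regularity and ODE arguments for it,
cf.\ \cite{FM}, \cite{Co}; see \cite{BCS} for generic non-existence results
for related equations. The openness argument is standard, and versions of it
appear in \cite{LPZ} and \cite{PV}.

\section{Proof of the Result.}

Throughout, $k\geq3$ is an integer and $\alpha\in(0,1)$ is fixed. We write
$z=Ric-\frac sn g$, and $D^2_0$ for the trace-free Hessian. The formulas used
for conformal changes and for the first variation of $\mathcal S$ are in
\cite[1.J, 4.C]{Be}.

Let $p=2n/(n-2)$ and $c_n=4(n-1)/(n-2)$. For a $C^2$ metric $g$ and
$0\neq u\in H^1(M)$, set
$$E_g(u)=\int_M\big(c_n|du|^2+s_gu^2\big)dV_g,\qquad
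Q_g(u)=E_g(u)/\|u\|_{L^p}^2,\qquad Y(g)=\inf Q_g .$$
Thus $Q_g(u)=\mathcal S(u^{4/(n-2)}g)$ when $u$ is positive and $C^2$. Let
$Y_n$ be the value of $Y$ on the round sphere, and let $\mathcal P$ be the set
of $C^2$ metrics with $0<Y(g)<Y_n$. If $Y(g)>0$, then $E_g^{1/2}$ is
equivalent to the $H^1$ norm, and so
\begin{equation}\label{unif}
Q_{g'}/Q_g\to1\ \text{ uniformly on } H^1\setminus\{0\},\ \text{ as }
g'\to g \text{ in } C^2 .
\end{equation}
In particular $Y$ is continuous at $g$, and $\mathcal P$ is open in $C^2$.

We need three standard facts from the solution of the Yamabe problem.
\begin{itemize}
\item[(i)] If $g$ is smooth and not conformally diffeomorphic to the round
sphere, then $Y(g)<Y_n$, cf.\ \cite{Au}, \cite{S1}, \cite{LP}.
\item[(ii)] If $g\in\mathcal P$, any minimizing sequence $u_i$ for $Q_g$ with
$\|u_i\|_{L^p}=1$ has a subsequence converging in $H^1$, cf.\ \cite{Li}.
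Since $Q_g(|u|)=Q_g(u)$, there is then a non-negative minimizer.
\item[(iii)] If $g$ is $C^{k,\alpha}$, non-negative minimizers of $Q_g$ are
positive and $C^{k,\alpha}$. This is Trudinger's regularity theorem \cite{Tr},
together with the maximum principle and Schauder theory.
\end{itemize}
As (ii) is applied to non-smooth metrics, we recall its proof. Pass to a
subsequence with $u_i\to u$ weakly in $H^1$, strongly in $L^2$ and almost
everywhere, and let $\mu=\|u\|_{L^p}^p\leq1$. Then
$\|u_i-u\|^p_{L^p}\to1-\mu$ by \cite{BL}, and
$E_g(u_i)=E_g(u)+c_n\|d(u_i-u)\|_{L^2}^2+o(1)$. Aubin's inequality
$(Y_n-\varepsilon)\|v\|_{L^p}^2\leq c_n\|dv\|_{L^2}^2+C_\varepsilon\|v\|_{L^2}^2$,
cf.\ \cite{LP}, extends to $g$ by uniform approximation of the metric, and
gives
$$Y(g)\geq Y(g)\mu^{2/p}+Y_n(1-\mu)^{2/p}\geq Y(g)\mu+Y_n(1-\mu).$$
Hence $\mu=1$, so $E_g(u)\geq Y(g)$ and $d(u_i-u)\to0$ in $L^2$.

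Finally, at a unit volume Yamabe metric $\gamma$, expanding $Q_\gamma(1+tf)$
gives
\begin{equation}\label{second}
Q_\gamma''(1)(f,f)=2c_n\int_M\Big(|df|^2-\frac{s_\gamma}{n-1}f^2\Big)dV_\gamma,
\qquad\text{when } \int_M f\,dV_\gamma=0 .
\end{equation}
So $\gamma$ is non-degenerate exactly when the constants are the only null
directions of the Hessian $Q''_\gamma(1)\geq0$. In that case \eqref{second}
is bounded below by a positive multiple of $\|f\|_{H^1}^2$.

\medskip
We start with openness, allowing the central metric to have finite regularity.

\begin{proposition}\label{open}
Suppose $g\in\mathcal P$ is $C^{k,\alpha}$, and that $[g]$ contains exactly
one unit volume Yamabe metric $\gamma$, which is non-degenerate. Then
$[g']\in\mathcal U$ for all smooth $g'$ sufficiently close to $g$ in $C^2$.
\end{proposition}

\begin{proof}
Write $\gamma=u^{4/(n-2)}g$, so that $Q_g(uv)=Q_\gamma(v)$. Consider the
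affine hyperplane
$$\Pi=\Big\{v\in H^1:\int_M (v/u)\,dV_\gamma=1\Big\}.$$
By \eqref{second}, $Q_g''(u)$ is coercive along $\Pi$. Since $p>2$, the
Hessian $Q''_{g'}(v)$ exists and is continuous in operator norm as a function
of $(g',v)\in C^2\times(H^1\setminus\{0\})$. So there is a ball
$\Omega\subset\Pi$ about $u$ on which $Q_{g'}|_\Pi$ has positive definite
Hessian, for all $g'$ near $g$.

For $g'$ near $g$, every positive minimizer of $Q_{g'}$, scaled to lie in
$\Pi$, lies in $\Omega$. Indeed, if $g_i\to g$ and $v_i\in\Pi$ are positive
minimizers of $Q_{g_i}$, then $v_i$ is a minimizing sequence for $Q_g$ by
\eqref{unif}. By (ii), (iii) and the uniqueness of $\gamma$, it converges to
$u$ in $H^1$.

By strict convexity on $\Omega$, the positive minimizer $v$ of $Q_{g'}$ is
therefore unique up to scale. The Hessian $Q_{g'}''(v)$ is positive definite
on a hyperplane, so its null space is just $\mathbb Rv$. This gives
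non-degeneracy.
\end{proof}

Next we describe the metrics through which the density argument passes. Call a
$C^{k,\alpha}$ metric $g$ \emph{rough} if there is a ball $B$ in a smooth
coordinate chart on which
\begin{equation}\label{rough}
g=g'+F(x^1)\,(dx^2\otimes dx^3+dx^3\otimes dx^2),\qquad
\sup_B|g_{ij}-\delta_{ij}|<\eta .
\end{equation}
Here $g'$ is $C^{k+1}$, the function $F$ is $C^{k,\alpha}$ but is not
$C^{k+1}$ on any interval, and $\eta=\eta(n)>0$ is a small constant fixed in
the next proof. Roughness is clearly preserved by adding a small $C^{k+1}$
form.

Every smooth metric is a $C^k$ limit of rough ones. To see this, enumerate the
rationals as $q_j$, and let $F$ be a $k$-fold primitive of
$\sum 2^{-j}(|t-q_j|-|q_j|)$, a convex Lipschitz function with a corner at
each $q_j$. Choose coordinates with $g_{ij}(0)=\delta_{ij}$, a small ball $B$
about $0$, and a cutoff function $\chi$ equal to $1$ on $B$. Then add
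$\varepsilon\chi F(x^1)(dx^2\otimes dx^3+dx^3\otimes dx^2)$ to the metric, and
let $\varepsilon\to0$.

The point of the definition is that a conformal change cannot remove the
roughness.

\begin{lemma}\label{ricci}
Let $g$ be rough, and let $\gamma=e^{2\phi}g$, $\phi\in C^{k,\alpha}$, have
constant scalar curvature. Then $z_\gamma$ is not $C^{k-1}$ on any non-empty
open subset of $B$.
\end{lemma}

\begin{proof}
Suppose $z_\gamma$ is $C^{k-1}$ on a ball $B'\subset B$, and write $\equiv$
for equality modulo $C^{k-1}(B')$. The Schouten tensor
$A=\frac1{n-2}\big(Ric-\frac{s}{2(n-1)}g\big)$ transforms by
$$A_\gamma=A_g-D^2\phi+d\phi\otimes d\phi-\tfrac12|d\phi|^2g .$$
Since $s_\gamma$ is constant, $A_\gamma\equiv0$. First derivatives of $g$ and
$\phi$ are also $\equiv0$, and so $(A_g)_{ij}\equiv\partial_i\partial_j\phi$.
On the other hand,
$$(Ric_g)_{ij}\equiv\tfrac12g^{lm}\big(\partial_l\partial_ig_{mj}
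+\partial_l\partial_jg_{mi}-\partial_l\partial_mg_{ij}
-\partial_i\partial_jg_{lm}\big).$$
By \eqref{rough}, all second derivatives of $g$ are $\equiv0$, except for
$\partial_1^2g_{23}=\partial_1^2g_{32}\equiv F''$. Hence
\begin{equation}\label{hess}
\partial_i\partial_j\phi\equiv a_{ij}F''(x^1),
\end{equation}
where the $a_{ij}$ are universal smooth functions of the matrix $(g_{lm})$,
and so are $C^k$ on $B$. At the identity matrix, the formula above gives
$a_{23}=-\frac1{2(n-2)}$. We fix $\eta$ so small that \eqref{rough} forces
$a_{23}\neq0$.

Now $\partial_1(\partial_2\partial_3\phi)=\partial_2(\partial_1\partial_3\phi)$,
so \eqref{hess} shows that
$\partial_1(a_{23}F'')-\partial_2(a_{13}F'')$ is $C^{k-2}$. Since $F''$ is
$C^{k-2}$ and depends only on $x^1$, it follows that $a_{23}F'''$ is $C^{k-2}$
on $B'$. Thus $F$ is $C^{k+1}$ on an interval, a contradiction.
\end{proof}

\begin{lemma}\label{rigid}
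Let $\gamma$ be as in Lemma \ref{ricci}, and suppose $f\in C^{k,\alpha}(M)$
takes values in an open interval $I\ni0$ and satisfies, with respect to
$\gamma$,
\begin{equation}\label{over}
D^2_0f=\sigma(f)\,z,\qquad \Delta f=\tau(f,|df|^2).
\end{equation}
Here $\sigma$ and $\tau$ are smooth on $I$ and $I\times\mathbb R$
respectively, $\tau(0,0)=0$, and $\sigma(t)=0$ if and only if $t=0$. Then
$f=0$.
\end{lemma}

\begin{proof}
The coefficients and the right side of the second equation are
$C^{k-1,\alpha}$, so $f\in C^{k+1,\alpha}$ by Schauder theory
\cite[Thm.~6.17]{GT}. By the first equation, $z$ is then $C^{k-1}$ on the open
set $\{f\neq0\}$. Lemma \ref{ricci} implies that $f=0$ on $B$.

Together, the two equations give $|D^2f|\leq C(|f|+|df|)$ on $M$. So
$y=f^2+|df|^2$ satisfies $|y'|\leq C'y$ along any unit speed path. Since $y$
vanishes on $B$ and $M$ is connected, it vanishes everywhere.
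\end{proof}

The theorem now follows from one minimization.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.}
The round class is not in $\mathcal U$. So by (i), any smooth metric whose
class is in $\mathcal U$ lies in $\mathcal P$, and Proposition \ref{open}
shows that $\mathcal U$ is open.

For density, it suffices to approximate a smooth metric $g_0$ with $Y(g_0)>0$
in $C^k$, for each $k\geq 3$. After a small perturbation making its Weyl
tensor (or its Cotton tensor if $n=3$) non-zero, we may assume by (i) that
$g_0\in\mathcal P$. Choose a rough metric $g_1\in\mathcal P$, as close to
$g_0$ in $C^k$ as desired.

Let $X$ be the Hilbert space of symmetric bilinear forms of Sobolev class
$H^m$, with $m>k+1+\frac n2$, so that $X$ embeds compactly in $C^{k+1}$. Take
any $r>0$ so small that $g_1+h$ is rough and in $\mathcal P$ whenever
$\|h\|_X\leq r$. On this ball, consider
$$J(h)=Y(g_1+h)+K\|h\|_X^2,\qquad K=Y(g_1)/r^2 .$$
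The first term is weakly continuous and the second is weakly lower
semicontinuous, so $J$ attains its minimum at some $h_0$. This is an interior
point, since $K\|h_0\|_X^2<J(h_0)\leq J(0)=Kr^2$. We claim that $g=g_1+h_0$
satisfies the hypotheses of Proposition \ref{open}.

By (ii) and (iii), there is a unit volume Yamabe metric $\gamma=\psi g$, with
$\psi\in C^{k,\alpha}$. From now on, $s$, $z$, $D$ and $\Delta$ refer to
$\gamma$. For small $h\in X$ and positive $w\in C^2(M)$, define the smooth
function
$$\Phi(h,w)=\mathcal S\big(w^{-2}(\gamma+\psi h)\big)+K\|h_0+h\|_X^2 .$$
The metric $w^{-2}(\gamma+\psi h)$ is conformal to $g+h$, and so
$\Phi(h,w)\geq J(h_0+h)\geq J(h_0)$. Consequently,
\begin{equation}\label{min}
\Phi \text{ attains its minimum at } (0,w) \text{ whenever } w^{-2}\gamma
\text{ is a Yamabe metric.}
\end{equation}

The trace-free part of the $L^2$ gradient of $\mathcal S$ at a metric
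$\bar g$ is $-\vol(\bar g)^{-(n-2)/n}z_{\bar g}$. Taking $\bar g=w^{-2}\gamma$
and expressing the $L^2$ product in terms of $\gamma$ gives
\begin{equation}\label{first}
\partial_h\Phi(0,w)(h)=-\int_M\langle G(w),\psi h\rangle\,dV_\gamma
+2K\langle h_0,h\rangle_X .
\end{equation}
Here $G(w)$ is a continuous symmetric form, depending smoothly on $w$, whose
trace-free part is $\vol(w^{-2}\gamma)^{-(n-2)/n}Z(w)$, with
\begin{equation}\label{Z}
Z(w)=w^{2-n}z_{w^{-2}\gamma}=w^{2-n}z+(n-2)\,w^{1-n}D_0^2w .
\end{equation}
Note that the last term in \eqref{first} does not depend on $w$, and that the
forms $\psi h$, $h\in X$, are dense in $C^0$.

\smallskip
\emph{Uniqueness.} Let $w^{-2}\gamma$ be any unit volume Yamabe metric in
$[g]$; by (iii), $w\in C^{k,\alpha}$. By \eqref{min}, $\partial_h\Phi$
vanishes at both $(0,w)$ and $(0,1)$. Hence $G(w)=G(1)$, and so $Z(w)=z$,
which is \eqref{same}. This identity and the equation $s_{w^{-2}\gamma}=s$
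read
\begin{equation}\label{nonlin}
D_0^2w=\frac{w^{n-1}-w}{n-2}\,z,\qquad
\Delta w=\frac{s(1-w^2)+n(n-1)|dw|^2}{2(n-1)w}.
\end{equation}
Lemma \ref{rigid}, with $f=w-1$ and $I=(-1,\infty)$, gives $w=1$.

\smallskip
\emph{Non-degeneracy.} Suppose $\Delta f=-\frac{s}{n-1}f$. Then
$f\in C^{k,\alpha}$ and $\int f\,dV_\gamma=0$. Since
$\mathcal S(w^{-2}\gamma)=Q_\gamma(w^{-(n-2)/2})$ and $1$ is a critical point
of $Q_\gamma$, \eqref{second} shows that the Hessian of $\Phi$ at $(0,1)$
vanishes on the vector $(0,f)$. This Hessian is non-negative by \eqref{min},
so by the Cauchy--Schwarz inequality $(0,f)$ pairs to zero with every $(h,0)$.
By \eqref{first}, this means that $\frac d{dt}G(1+tf)=0$ at $t=0$. The volume
of $(1+tf)^{-2}\gamma$ is $1+O(t^2)$, and so
$$0=\frac d{dt}Z(1+tf)\Big|_{t=0}=(n-2)\big(D_0^2f-fz\big).$$
Lemma \ref{rigid}, with $\sigma(t)=t$, gives $f=0$. Thus $s/(n-1)$ is not an
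eigenvalue of $-\Delta$, and the claim is proved.

\smallskip
By Proposition \ref{open}, any smooth metric close enough to $g$ in $C^k$ has
its class in $\mathcal U$, and such metrics exist by mollification. Since $g$
can be taken arbitrarily close to $g_0$ in $C^k$, this completes the proof.
\qed

\medskip
We end with the example mentioned in the Introduction, which is not used in
the proof.

\begin{remark}\label{example}
Let $g=dt^2+g_{S^{n-1}}$ on $S^1\times S^{n-1}$, where the circle has length
greater than $2\pi/\sqrt{n-2}$. Then $\lambda_1<n-2=s_g/(n-1)$, so $g$ is not
a Yamabe metric. All constant scalar curvature metrics in $[g]$ have conformal
factor depending only on $t$, cf.\ \cite{S2}. So $[g]$ contains a unit volume
Yamabe metric $\gamma=w(t)^{-2}g$ with $w$ non-constant. Formula \eqref{Z},
with $g$ as the background metric, gives
$$w^{2-n}z_\gamma=\frac{n-2}{n}\,w^{1-n}(w''-w)
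\big((n-1)dt^2-g_{S^{n-1}}\big).$$
Differentiating $s_\gamma=(n-1)\big((n-2)w^2+2ww''-n(w')^2\big)$ shows that
$w^{1-n}(w''-w)$ is constant. So the form $w^{2-n}z_\gamma$ is unchanged when
$w(t)$ is replaced by $w(t+c)$. Thus $\gamma$ and
$\widetilde\gamma=w(t+c)^{-2}g$ are unit volume Yamabe metrics satisfying
\eqref{same}, with $u=w(t)/w(t+c)$, and they are distinct for small
$c\neq0$.
\end{remark}

One may ask which closed manifolds carry smooth solutions of \eqref{nonlin}
with $w\neq1$.

\end{document}
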